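\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ii}{\mathrm i}

\title{Almost All Trees Have Log-Concave\\ Independence Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that almost every tree, labelled or unlabelled, has a strictly
log-concave independence polynomial. The exceptions are only polynomially
rare. Their proportion among the trees of order $n$ is $n^{1-2\kappa+o(1)}$,
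where $\kappa\in(1,2]$ is the tail exponent of a ratio of two counts of
maximum independent sets. Almost every exception violates exactly one
inequality, the one at index $\alpha-1$. For fixed $j$, a violation at index
$\alpha-j$ has probability $n^{-2\kappa\sqrt j+O(1)}$. The main new tool is a
splitting lemma, which bounds the number of independent sets of size
$\alpha-d$ by a product of $d$ factors carried by disjoint subtrees. Fourier
estimates and a mean-matched variance comparison turn the resulting moment
bounds into coefficient inequalities at every index.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $i_k(G)$ be the number of $k$-vertex independent sets of a graph $G$, and
let $\alpha=\alpha(G)$ be its independence number. The independence
polynomial~\cite{GH} is
\[
 I(G;x)=\sum_{k=0}^{\alpha}i_k(G)x^k .
\]
For $1\le j<\alpha$, we say that $G$ has a \emph{break at offset $j$} if
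\[
 i_{\alpha-j}(G)^2<i_{\alpha-j-1}(G)\,i_{\alpha-j+1}(G),
\]
and a \emph{weak break} if this holds with $\le$. Thus $I(G;x)$ is log-concave
when there is no break, and strictly log-concave when there is no weak break.

Levit and Mandrescu~\cite{LM} conjectured that forests have no breaks. The
conjecture fails from order $26$~\cite{KLYM,KL}. It holds for several special
classes, and Levit~\cite{LevitVar} recently proved it for all well-covered
forests. Well-covered trees, however, form an exponentially small fraction of
all trees. Moreover, by Schwenk's theorem~\cite{Schwenk}, almost every tree
contains any given counterexample as a limb. We show that the conjecture is
nevertheless true for almost all trees.

Throughout, $T_n$ is uniformly distributed either on the labelled trees of
order $n$ or on their isomorphism classes. We call these the labelled and the
unlabelled model. Every result holds in both.

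\begin{theorem}[Almost every tree]\label{thm:almost}
With probability $1-o(1/n)$, the polynomial $I(T_n;x)$ is strictly
log-concave.
\end{theorem}

We also determine the exponent of the failure probability. Give an
isomorphism class $P$ of finite rooted trees the weight
\begin{equation}\label{eq:weight}
 \omega(P)=\frac{e^{-|P|}}{|\Aut P|}\quad\text{(labelled model)},\qquad
 \omega(P)=\rho^{|P|}\quad\text{(unlabelled model)},
\end{equation}
where $|P|$ is the order and $\rho=0.3383\ldots$ is Otter's constant. Both
are probability measures on rooted trees \cite[Chapter~VII]{FS}. Write
$m(G)=i_{\alpha(G)}(G)$. Call $P$ \emph{forced} if its root $o$ lies in every
maximum independent set. Put $\xi(P)=m(P-o)/m(P)$ for forced $P$, and
$\xi(P)=0$ otherwise. Define
\begin{equation}\label{eq:kappa}
 \kappa=\sup\{s>0:\E_\omega\xi^s<\infty\}.
\end{equation}
This constant depends only on the model.

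\begin{theorem}[The proportion of counterexamples]\label{thm:rate}
We have $1<\kappa\le2$, and
\[
 \Prob\bigl(I(T_n;x)\text{ is not log-concave}\bigr)=n^{1-2\kappa+o(1)}.
\]
\end{theorem}

In particular, at least a fraction $n^{-3-o(1)}$ of all trees are
counterexamples, so the counterexamples have the same exponential growth rate
as all trees. The next theorem locates their breaks.

\begin{theorem}[The position of a break]\label{thm:position}
Conditioned on having a break, $T_n$ has exactly one break, at offset $1$,
with probability at least $1-n^{1-\kappa+o(1)}$. Moreover, there is a constant
$C_0$ such that, for every fixed $j\ge1$ and all sufficiently large $n$,
\[
 n^{-2\kappa\sqrt j-C_0}\le
 \Prob(T_n\text{ has a break at offset }j)\le n^{-2\kappa\sqrt j+C_0}.
\]
\end{theorem}

\paragraph{The mechanism.}
For a forest $G$, put
\[
 w_d(G)=\frac{i_{\alpha(G)-d}(G)}{m(G)},\qquad Z_G(x)=\sum_{d\ge0}w_d(G)x^d .
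\]
A break at offset $j$ means $w_j^2<w_{j-1}w_{j+1}$. Vertices with many leaves
cut a random tree into small blocks $B$, and $Z_T(x)$ is close to
$\prod_BZ_B(x)$ for small $x$. The ordinary blocks together contribute a
factor close to $e^{Wx}$, with $W=n^{1+o(1)}$. To create a break against this
background, some block must have $w_d(B)$ of size about $n^d$ for some
$d\ge2$. This has probability $n^{1-\kappa d+o(1)}$, and such a block can
cause breaks up to offset about $d^2/4$.

\paragraph{Relation to earlier work.}
Alavi, Malde, Schwenk, and Erd\H{o}s~\cite{AMSE} asked whether the
independence polynomial of a forest is unimodal. Heilman~\cite{Heilman} and
Basit and Galvin~\cite{BG} found long monotone segments for random labelled
trees. Fang, Lu, Nevo, Yao, and Zheng~\cite{FLNYZ} answered the question for
large forests, and computer-assisted proofs for all forests appear
in~\cite{ZL,LVZ}. By~\cite{FLNYZ,LevitBL}, every large forest is strictly
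log-concave at the indices up to $17\alpha/25$. These results do not address
log-concavity in the final part of the sequence, where the known breaks occur.

Galvin~\cite{Galvin} constructed breaks at large offsets,
Bautista-Ramos~\cite{BR} constructed multiple breaks, and Fan~\cite{Fan}
obtained both in trees with perfect matchings. Ramos and Sun~\cite{RS} found
many examples by machine search. Our lower bound starts from the shape used
in~\cite{KL,Galvin}, a vertex joined to the centres of several spiders. We
replace the spiders by general forced trees and attach the result to a random
tree.

Three further ideas are borrowed. Proving log-concavity from a Fourier second
difference, after conditioning on separating vertices, is the method
of~\cite{FLNYZ}. The moment identity~\eqref{eq:identity} and its use with mean
matching are the Poisson form of the transfer in~\cite[Section~4]{LevitVar}.
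Counting independent sets by their empty matching edges appears
in~\cite{Fan}. To our knowledge, the splitting lemma and the three theorems
above are new.

\paragraph{Organization and scope.}
Section~\ref{sec:blocks} describes the blocks, and Section~\ref{sec:kappa}
studies $\kappa$. Section~\ref{sec:split} proves the splitting lemma and the
block moment bound. Sections~\ref{sec:bulk} and~\ref{sec:terminal} give the
upper bounds, and Section~\ref{sec:lower} gives the lower bounds. The results
are asymptotic, and we give no explicit order threshold. No computer
calculation is used.

\section{Hubs and blocks in a random tree}\label{sec:blocks}
Throughout, $n$ is sufficiently large. Implicit constants depend only on the
model and on parameters declared fixed. A \emph{branch} of a rooted tree $P$
is a component of $P-o$, rooted at the neighbour of $o$.

Define $\omega(T)$ for unrooted trees by the same formulas~\eqref{eq:weight},
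and let $\Omega_n$ be the total weight of the unrooted trees of order $n$.
Then $\Prob(T_n\cong T)=\omega(T)/\Omega_n$. The formulas of Cayley and
Otter~\cite{Otter} give
\begin{equation}\label{eq:counts}
 \omega(\{P\text{ rooted}:|P|=n\})=\Theta(n^{-3/2}),\qquad
 \Omega_n=\Theta(n^{-5/2}).
\end{equation}
Rooting a tree does not decrease its weight. Hence, for a family $\mathcal G$
of rooted trees,
\begin{equation}\label{eq:rooting}
 \Prob(\text{some rooting of $T_n$ lies in }\mathcal G)
 =O\bigl(n^{5/2}\omega(\mathcal G)\bigr).
\end{equation}
Let $k_Q$ be the number of branches isomorphic to $Q$. The
weights~\eqref{eq:weight} factor over branch types. Thus the $k_Q$ are
independent under $\omega$, Poisson in the labelled model and geometric in the
unlabelled model, with
\begin{equation}\label{eq:pgf}
 \E_\omega f^{k_Q}=e^{\omega(Q)(f-1)}\qquad\text{and}\qquad
 \E_\omega f^{k_Q}=\frac{1-\omega(Q)}{1-\omega(Q)f},
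\end{equation}
respectively. The latter expectation is infinite if $\omega(Q)f\ge1$. In both
models $\omega(k_Q\ge i)\le\omega(Q)^i$.

A \emph{hub} is a vertex adjacent to at least $60$ leaves. The \emph{blocks}
of a tree are the components left after deleting its hubs. Put
\[
 R=\lceil(\log n)^2\rceil,\qquad L=R^5 .
\]
A tree of order $n$ is \emph{tame} if
\begin{itemize}
\item[(T1)] every path on $R$ vertices contains a hub;
\item[(T2)] every ball of radius $R^2$ has at most $L$ vertices;
\item[(T3)] every vertex has at most $L$ images under automorphisms.
\end{itemize}

\begin{lemma}[Random trees are tame]\label{lem:tame}
For every fixed $A$, the tree $T_n$ is tame with probability $1-O(n^{-A})$.
\end{lemma}
\begin{proof}
Let $\mathcal G_h$ consist of the rooted trees having a path
$o=x_0,\ldots,x_h$ in which each of $x_0,\ldots,x_{h-1}$ has fewer than $60$
leaf children. For $h\ge1$ we have $K_1\notin\mathcal G_h$, so independence
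gives $\omega(\mathcal G_{h+1})\le\omega(k_{K_1}<60)\,\omega(\mathcal G_h)$.
The first factor is a constant below one. A tree violating (T1) has a rooting
in $\mathcal G_{R-1}$, and~\eqref{eq:rooting} applies.

Let $b_h$ be the number of vertices within distance $h$ of the root, and put
$a_h=\log\E_\omega e^{\theta b_h}$. Apply~\eqref{eq:pgf} with
$f=e^{\theta b_h(Q)}\le e^{\theta|Q|}$. In the labelled model,
$a_{h+1}=\theta+e^{a_h}-1$. In the unlabelled model, expanding the logarithm
adds at most
\[
 \sum_{k\ge2}\frac1k\sum_Q\rho^{k|Q|}\bigl(e^{\theta k|Q|}-1\bigr)=O(\theta)
\]
for small $\theta>0$, since there are at most $\rho^{-l}$ rooted trees of
order $l$. So there is a constant $C\ge1$ with
$a_{h+1}\le a_h+a_h^2+C\theta$ whenever $a_h\le1$. Take
$\theta=1/(4C(R^2+1)^2)$. Since $a_0=\theta$, induction gives
$a_h\le2C\theta(h+1)\le1$ for $h\le R^2$. Thus
$\omega(b_{R^2}>L)\le e^{1-\theta L}$, where $\theta L=\Theta(R)$. This
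and~\eqref{eq:rooting} deal with (T2).

If (T2) holds and (T3) fails, an automorphism $g$ moves a vertex $v$ by more
than $R^2$. If $g$ has no fixed vertex, it exchanges the two sides of an edge.
Such trees have total weight at most
$\sum_{|Q|=n/2}\omega(Q)^2\le2^{-n/2}$. Otherwise, root the tree where the
paths from a fixed vertex to $v$ and to $g(v)$ separate. It then has two
isomorphic branches of order at least $R$. This event has $\omega$-probability
at most $\sum_{|Q|\ge R}\omega(Q)^2\le2^{-R}$, and~\eqref{eq:rooting} applies
again.
\end{proof}

In a tame tree all degrees are below $L$, and each block together with its
neighbours has at most $L$ vertices. Every vertex is within distance $R$ of a
hub, so there are at least $n/L$ hubs. A leaf adjacent to a hub is a block by
itself, so there are at least $n/L$ one-vertex blocks.

Let $\Prob_t$ be the hard-core law, which gives an independent set $S$
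probability proportional to $t^{|S|}$, and put $K=|S|$. Given the states of
any other nonleaves, a hub is occupied with probability at most
\begin{equation}\label{eq:hub}
 \frac{t}{t+(1+t)^{60}}\le\min\{1/2,\,t^{-59}\}.
\end{equation}
No maximum independent set contains a hub. Hence $\prod_BZ_B$, taken over the
blocks of $T$, is coefficientwise at most $Z_T$, and
\begin{equation}\label{eq:product}
 \frac{\prod_BZ_B(x)}{Z_T(x)}=\Prob_{1/x}(\text{no hub is occupied})
 \ge1-nx^{59}\qquad(x>0).
\end{equation}

A \emph{dissection} of a tree into $q$ pieces consists of $q-1$ deleted edges,
an ordering of the resulting components, and a root in each component. The
next lemma lets us count dissections in both models at once.

\begin{lemma}[Counting dissections]\label{lem:dissect}
Let $\mathcal D$ be an isomorphism-closed class of dissections of tame trees
of order $n$ into $q$ pieces. Suppose that, for each $q$-tuple of disjoint
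rooted trees, at most $J$ edge sets join it into a member of $\mathcal D$.
Then, for every nonnegative function $f$ of the isomorphism types of the
pieces,
\[
 \E\sum_{\substack{\text{dissections of }T_n\\ \text{in }\mathcal D}}f
 \le Cn^{5/2}L^{3q}J\sum_{(P_1,\ldots,P_q)}
 f(P_1,\ldots,P_q)\prod_{i=1}^q\omega(P_i).
\]
Here $C$ is absolute, and the last sum is over the tuples that occur in
$\mathcal D$.
\end{lemma}
\begin{proof}
In the labelled model a tuple has $n!/\prod_i|\Aut P_i|$ labellings, each with
at most $J$ joinings, and there are $n!\,e^n\Omega_n$ trees. In the unlabelled
model there are $\rho^{-n}\Omega_n$ trees, and a tuple gives at most $J$
isomorphism classes of dissected trees. Each class is an automorphism orbit of
dissections of one tree. A dissection is specified by a list of fewer than
$3q$ vertices, so by (T3) the orbit has at most $L^{3q}$ members. Now
use~\eqref{eq:counts}.
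\end{proof}

\section{The tail exponent of a forced root}\label{sec:kappa}
We use the standard division of roots into three types; see~\cite{CB}. If $P$
has $k$ forced branches, the largest independent set containing $o$ has size
$\alpha(P-o)+1-k$. Thus $P$ is forced exactly when $k=0$, and no maximum
independent set contains $o$ when $k\ge2$. Call $P$ \emph{balanced} if $k=1$.

A balanced tree $Q$ corresponds bijectively to a pair of forced trees: its
forced branch $Q'$ and the remainder $Q''$. In both models
$\omega(Q)=\omega(Q')\omega(Q'')$. Among the maximum independent sets of $Q$,
exactly $m(Q')m(Q''-o)$ avoid the root and $m(Q'-o)m(Q'')$ contain it. For a
forced tree $P$, the ratio $\xi(P)$ is the product of $m(Q)/m(Q-o)$ over its
branches $Q$. Therefore
\begin{equation}\label{eq:xi}
 \xi(P)=\prod_{\text{balanced branches }Q}
 \left(1+\frac{\xi(Q')}{\xi(Q'')}\right)\ge1 .
\end{equation}

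\begin{lemma}[Bounds on the exponent]\label{lem:kappa}
In both models, $1<\kappa\le2$.
\end{lemma}
\begin{proof}
Let $p$ be the weight of the forced trees, so that the balanced trees have
weight $p^2$. In the labelled model $p=e^{-p}$. In the unlabelled model,
\[
 pe^p=\prod_{Q\text{ forced}}(1-\omega(Q))e^{\omega(Q)} .
\]
Each factor is at most one, and the same product over all rooted trees equals
$e\,\omega(K_1)=e\rho>0.919$. Hence $0.919<pe^p\le1$ in both models, which
gives
\[
 0.286<p^2<0.322 .
\]
For the rest of the proof, $\E$ denotes expectation under $\omega$ conditioned
on being forced. This conditioning does not affect $k_Q$ for balanced $Q$.

Define $s>1$ by $2^s=2.02$. On forced trees put $\xi_0=1$ and
$\xi_{h+1}(P)=\prod_Q(1+\xi_h(Q'))$, the product being over balanced branches.
Induction gives $1\le\xi_h(P)\le\xi_{h+1}(P)\le2^{(|P|-1)/2}$, and
\eqref{eq:xi} gives $\xi\le\lim_h\xi_h$. Put $M_h=\E\xi_h^s$ and
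$f_Q=(1+\xi_h(Q'))^s$. Since $(1+y)^s-1\le(2^s-1)y^s$ for $y\ge1$,
\[
 \sum_{Q\text{ balanced}}\omega(Q)(f_Q-1)\le1.02\,p^2M_h .
\]
By~\eqref{eq:pgf}, the left side is $\log M_{h+1}$ in the labelled model. In
the unlabelled model it becomes an upper bound for $\log M_{h+1}$ after each
term is multiplied by $(1-\omega(Q)f_Q)^{-1}$. Here
$\omega(Q)f_Q\le(2.02\rho^2)^{|Q|/2}<0.232^{|Q|/2}$. For $Q=K_2$ the term is
below $0.117$ and its multiplier is below $1.31$. Every other balanced tree
has at least four vertices, and its multiplier is below $1.06$. In both
models, therefore,
\[
 \log M_{h+1}\le1.06\cdot1.02\cdot0.322\,M_h+0.25\cdot0.117
 <0.35M_h+0.03 .
\]
As $0.35e+0.03<1$, induction gives $M_h\le e$. Thus $\E\xi^s\le e$ and
$\kappa>1$.

Suppose now that $M=\E\xi^2$ is finite. Let $y=\xi'/\xi''$ be the ratio of two
independent copies of the conditioned variable $\xi$. Both expressions
in~\eqref{eq:pgf} are at least $e^{\omega(Q)(f-1)}$ for $f\ge1$, so
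\eqref{eq:xi} gives $\log M\ge p^2(2\E y+\E y^2)$. We have $\E y\ge1$ and
$\E y^2\ge qM$, where $q$ is the probability of having no balanced branch.
Also $q\ge e^{-1.07p^2}$; in the unlabelled model this uses
$-\log(1-u)\le1.07u$ for $u\le\rho^2$. Since $e^u\ge eu$,
\[
 M\ge e^{2p^2}\,ep^2qM\ge p^2e^{1+0.93p^2}M>1.01M .
\]
This contradiction proves $\kappa\le2$.
\end{proof}

The lower bounds need many small trees with large $\xi$. For forced trees $P$
and $P'$, form $Q=P*P'$ by joining a new root to each of their roots by a path
with two edges. Then $Q$ is forced, and
\begin{equation}\label{eq:star}
 \xi(Q)=(1+\xi(P))(1+\xi(P')),\qquad \omega(Q)\ge\omega(P)\omega(P')/54 .
\end{equation}
Conditioning on the three new vertices gives
\[
 Z_{Q-o}=\frac{Z_P+\xi(P)Z_{P-o}}{1+\xi(P)}\cdot
         \frac{Z_{P'}+\xi(P')Z_{P'-o}}{1+\xi(P')},\qquad
 Z_Q=Z_PZ_{P'}+x\,\xi(Q)Z_{Q-o}.
\]
Hence $\zeta_x(P)=\max\{Z_P(x),Z_{P-o}(x)\}$ satisfies
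\begin{equation}\label{eq:zeta}
 \zeta_x(P*P')\le\zeta_x(P)\,\zeta_x(P')\bigl(1+x\,\xi(P*P')\bigr)\qquad(x>0).
\end{equation}

\begin{lemma}[Small trees attain the exponent]\label{lem:supply}
Fix $\varepsilon>0$. For every sufficiently large $z$ there is a family
$\mathcal S$ of forced trees, all of one order $O(\log z)$, such that
$\omega(\mathcal S)\ge z^{-\kappa-\varepsilon}$ and every $P\in\mathcal S$
satisfies
\[
 z\le\xi(P)\le z^{1+\varepsilon},\qquad
 \zeta_x(P)\le(1+xz^{1+\varepsilon})^{O(\log z)}\quad(0<x\le1).
\]
\end{lemma}
\begin{proof}
Put $s=\kappa+\varepsilon/2$. Since
$\E_\omega\xi^{\kappa+\varepsilon/4}=\infty$, the function
$u^s\omega(\xi\ge u)$ is unbounded. Choose $u\ge2$ and a finite family
$\mathcal A$ of trees with $\xi\ge u$ and $\omega(\mathcal A)\ge108u^{-s}$.
Put $\mathcal A_1=\mathcal A$ and $\mathcal A_{k+1}=\mathcal A_k*\mathcal A$.
The operation $*$ is at most two-to-one, so~\eqref{eq:star} gives
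$\omega(\mathcal A_k)\ge u^{-sk}$ and $\xi\ge u^k$ on $\mathcal A_k$.

Take $k=\lceil\log_uz\rceil$. By Markov's inequality, the trees with
$\xi>z^{1+\varepsilon}$ have weight at most
$z^{-(1+\varepsilon)\kappa+o(1)}=o(z^{-s})$. Discard them from
$\mathcal A_k$. Among the $O(\log z)$ orders that remain, keep the one of
greatest weight. The bound on $\zeta_x$ follows from~\eqref{eq:zeta}, because
$\zeta_x=1+O(x)$ on $\mathcal A$ and $\xi$ increases at each step.
\end{proof}

\section{Splitting into forced subtrees}\label{sec:split}
The quantity $\xi$ measures the effect of giving up one vertex of a maximum
independent set. The next lemma shows that it also controls the effect of
giving up $d$ vertices. The subtrees in the conclusion are disjoint, and this
will make their contributions independent.

\begin{lemma}[Splitting lemma]\label{lem:split}
Let $B$ be a tree and $1\le d\le\alpha(B)$. One can delete at most $2d-1$
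edges of $B$ and root $d$ distinct components $C_1,\ldots,C_d$ of the
resulting forest so that each $C_i$ is forced and
\[
 w_d(B)\le|B|^d\prod_{i=1}^d\xi(C_i).
\]
\end{lemma}
\begin{proof}
By K\"onig's theorem, the edges of a maximum matching and the unmatched
vertices partition $V(B)$ into $\alpha(B)$ \emph{cells}. An independent set of
size $\alpha(B)-d$ misses exactly $d$ cells. So there are cells
$c_1,\ldots,c_d$ with $i_{\alpha(B)-d}(B)\le|B|^dA$, where $A$ counts the
independent sets missing exactly these cells. Fix a maximum independent set
$S_0$, and let $v_i$ be its vertex in $c_i$. For a subforest $H$ that is a
union of cells and retains their edges, let $\mathcal I(H)$ be the family of
independent sets of $H$ that meet each of its cells and contain each $v_i$
lying in $H$.

Suppose that a path $x_0,\ldots,x_h$ in $H$ joins two of the vertices $v_i$.
We claim that some edge of this path, not a cell, can be deleted without
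changing $\mathcal I(H)$. If some edge $x_{2l-1}x_{2l}$ is not a cell, delete
the first such edge. In every member of the new family, $x_0$ is occupied, so
$x_1$ is not, so its cell partner $x_2$ is occupied, and so on up to the
unoccupied vertex $x_{2l-1}$. The deleted edge therefore imposed no condition.
If all edges $x_{2l-1}x_{2l}$ are cells, the same alternation in $S_0$ shows
that $h$ is even. Then $x_{h-1}x_h$ is a cell and $x_{h-2}x_{h-1}$ is not.
Delete the latter edge. It imposed no condition, because $x_{h-1}$ is adjacent
to the occupied vertex $x_h$. This proves the claim.

Applying the claim $d-1$ times splits $B$ into components $H_1,\ldots,H_d$
with $v_i\in H_i$. Let $A_i$ count the independent sets of $H_i$ that miss
$c_i$ and no other cell of $H_i$. Then
\[
 m(B)\ge|\mathcal I(B)|=\prod_i|\mathcal I(H_i)|,\qquad A\le\prod_iA_i .
\]
If $c_i$ is an edge, delete it as well. Let $C_i$ be the component of $v_i$,
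rooted at $v_i$. It is partitioned into $\{v_i\}$ and some cells, and $S_0$
meets all these parts. So the maximum independent sets of $C_i$, and of
$C_i-v_i$, are those meeting every part. In particular $C_i$ is forced.
Finally,
\[
 |\mathcal I(H_i)|=m(C_i)\,a_i,\qquad A_i=m(C_i-v_i)\,a_i,
\]
where $a_i\ge1$ counts the independent sets of $H_i-C_i$ that avoid $c_i$ and
meet every other cell there. Thus $A/m(B)\le\prod_i\xi(C_i)$.
\end{proof}

\begin{proposition}[Block moments]\label{prop:moments}
Fix $0<s<\kappa$ and an integer $r\ge1$. There is a constant $C$ such that,
for all large $n$ and all $d_1,\ldots,d_r\ge1$,
\[
 \E\Bigl[\mathbf 1_{\{T_n\text{ tame}\}}\sum_{B_1,\ldots,B_r}
 \prod_{i=1}^rw_{d_i}(B_i)^s\Bigr]\le n^rL^{C(d_1+\cdots+d_r)} .
\]
The sum is over ordered tuples of distinct blocks of $T_n$, each with at least
two vertices.
\end{proposition}
\begin{proof}
Put $D=\sum_id_i$. Consider a nonzero term for a tame tree $T$; in particular
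$d_i\le L$. The forest $T-\bigcup_iB_i$ has at most $rL$ components, so one of
them has at least $n_0=n/(2rL)$ vertices. Root $T$ at any vertex $o$ of that
component. For each $i$, delete the edge leading from $B_i$ toward $o$, and
delete the edges that Lemma~\ref{lem:split} supplies for $B_i$ and $d_i$. This
leaves $q\le2D+1$ pieces.

The piece $P_0$ containing $o$ has at least $n_0$ vertices; root it at $o$.
Every other piece $P$ consists of a component $C'$ of one split block,
together with subtrees attached to $C'$ through hubs. If $C'$ is one of the
forced components given by the lemma, use its root for $P$. Otherwise root
$P$ anywhere in $C'$. The attached hubs keep their leaves in $P$, since those
leaves are one-vertex blocks. They therefore lie in no maximum independent set
of $P$, or of $P$ minus its root. Deleting them shows that $\xi(P)=\xi(C')$
for the forced components. List the corresponding pieces as $P_1,\ldots,P_D$,
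block by block, and list the others last. Then
\[
 \prod_{i=1}^rw_{d_i}(B_i)^s\le L^{sD}\prod_{l=1}^D\xi(P_l)^s .
\]
The dissection determines $(B_1,\ldots,B_r)$. Each tuple of blocks gives at
least $n_0$ dissections, one for each choice of $o$.

For each $q$, apply Lemma~\ref{lem:dissect} to all dissections that can arise
in this way. By (T1), all but at most $r$ of the ends of deleted edges lie
within distance $R$ of the root of their piece. By (T2), there are at most
$qL$ such vertices. We may thus take $J=n^r(qL)^{2q}=n^rL^{O(D)}$. Once the
other pieces are chosen, the order of $P_0$ is determined, so
by~\eqref{eq:counts} the sum of $\omega(P_0)$ is $O(n_0^{-3/2})$. After
summing over $q$, the required expectation is at most
\[
 n_0^{-1}\,n^{5/2}\,n^rL^{O(D)}\,n_0^{-3/2}\,(\E_\omega\xi^s)^D
 =n^rL^{O(D)}. \qedhere
\]
\end{proof}

\section{Log-concavity away from the top}\label{sec:bulk}
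This section is deterministic. The mean $\E_tK$ increases continuously from
$0$ to $\alpha$, so each index $1\le k<\alpha$ is the mean at a unique
activity. Put
\[
 \tau(x)=\sum_B\frac{w_1(B)\,x}{Z_B(x)^2},
\]
where the sum is over all blocks.

\begin{proposition}[Concavity at the mean]\label{prop:bulk}
Let $T$ be a tame tree of sufficiently large order $n$, and suppose that
$k=\E_tK$ is an integer. If $t\le n^{1/10}$ or $\tau(1/t)\ge L^3$, then
$i_k(T)^2>i_{k-1}(T)i_{k+1}(T)$.
\end{proposition}

For an integer random variable $X$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
 \begin{split}
 \nabla_k(X)&:=2\Prob(X=k)-\Prob(X=k-1)-\Prob(X=k+1)\\
 &=\frac1\pi\int_{-\pi}^\pi(1-\cos\theta)\,\E e^{\ii\theta(X-k)}\,d\theta .
 \end{split}
\end{equation}
By the arithmetic--geometric mean inequality, it suffices to prove
$\nabla_k(K)>0$. This quantity is linear in the law, so we may estimate it
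after conditioning. We use $1-\cos\theta\ge\theta^2/5$ for $|\theta|\le\pi$.

\begin{lemma}[Second differences of independent sums]\label{lem:fourier}
Let $X=\sum_iX_i$ be a finite sum of independent bounded integer variables
with variance $0<\sigma^2\le n^2$. Suppose that $|\E X-k|=o(\sigma)$ and
\[
 \sum_i\E|X_i-\E X_i|^3\le M\sigma^2,\qquad
 |\E e^{\ii\theta X}|\le e^{-\beta\theta^2}\quad(|\theta|\le\pi),
\]
where $M\ge1$ and $\beta\ge M^2(\log n)^2$. Then
$\nabla_k(X)=(1+o(1))/(\sqrt{2\pi}\,\sigma^3)$.
\end{lemma}
\begin{proof}
Letting $\theta\to0$ gives $\sigma^2\ge2\beta$, so $M=o(\sigma)$. For
$|\theta|\le1/(4M)$, Esseen's estimate \cite[Chapter~V, Lemma~1]{Petrov} gives
\[
 \bigl|\E e^{\ii\theta(X-\E X)}-e^{-\sigma^2\theta^2/2}\bigr|
 \le16M\sigma^2|\theta|^3e^{-\sigma^2\theta^2/3}.
\]
This error contributes $O(M\sigma^{-4})=o(\sigma^{-3})$ to~\eqref{eq:fourier}.
For $1/(4M)<|\theta|\le\pi$, both functions on the left have modulus at most
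$e^{-(\log n)^2/16}=o(\sigma^{-3})$. We may therefore replace
$\E e^{\ii\theta(X-k)}$ by $e^{\ii\theta(\E X-k)-\sigma^2\theta^2/2}$.
Substitute $u=\sigma\theta$ and apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
\emph{Case 1: $t\le n^{-1/10}$.}
The independence polynomial of a graph of maximum degree $\Delta$ has no zero
with $|z|\le1/(e(\Delta+1))$ \cite[Section~5]{SS}. Factoring over the zeros
gives $\log I(T;z)=\sum_{l\ge1}c_lz^l$ with $c_1=n$ and $|c_l|\le n(eL)^l$.
Hence $k=\sum_llc_lt^l=(1+o(1))nt$, and uniformly for $|\theta|\le\pi$,
\[
 \log\E_te^{\ii\theta(K-k)}=\sum_lc_lt^l(e^{\ii l\theta}-1-\ii l\theta)
 =k(e^{\ii\theta}-1-\ii\theta)+o(k\theta^2).
\]
Let $Y$ be Poisson with mean $k$. The characteristic functions of $K$ and $Y$
differ by $o(k\theta^2)e^{-k\theta^2/6}$, so
$\nabla_k(K)=\nabla_k(Y)+o(k^{-3/2})$. This is positive, because
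$\nabla_k(Y)=\Prob(Y=k)/(k+1)=\Theta(k^{-3/2})$ uniformly for $k\ge1$.

\emph{Case 2: $n^{-1/10}<t\le n^{1/10}$.}
Condition on the states of any set of nonleaves, and let $v$ be a further
nonleaf whose state is not determined. Along a path $v=x_0,\ldots,x_h=u$, the
states form a Markov chain. Therefore
$\Prob(u\in S\mid v\in S)-\Prob(u\in S\mid v\notin S)$ is zero if some state
on the path is determined, and otherwise equals
\[
 (-1)^h\prod_{l=1}^h\Prob(x_l\in S\mid x_{l-1}\notin S).
\]
If $h>R^2$, then (T1) and~\eqref{eq:hub} bound its modulus by $2^{-R}$. By
(T2), revealing $v$ changes the conditional mean of $|S\cap A|$ by at most
$L+n2^{-R}\le2L$, for every vertex set $A$.

Choose a set $U$ of at most $n^{1/3}$ nonleaves such that each component of
$T-U$ has at most $n^{2/3}$ vertices. To find it, root $T$ at a nonleaf,
repeatedly select a lowest vertex whose remaining subtree has more than
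$n^{2/3}$ vertices, and discard that subtree. Condition on any feasible state
of $U$. The conditional mean of $K$ is within $2Ln^{1/3}$ of $k$. Up to a
constant, $K$ is now the sum of the independent variables $X_C=|S\cap C|$ over
the components $C$ of $T-U$. Reveal the nonleaves of $C$ and then its leaves.
The martingale increments are at most $2L$, so Azuma's inequality gives
\[
 \sum_C\E|X_C-\E X_C|^3=O\Bigl(L^3\sum_C|C|^{3/2}\Bigr)=O(L^3n^{4/3}).
\]

Put $a=t/(1+t)$ and $g=|1-a+ae^{\ii\theta}|\le1-a(1-a)\theta^2/5$. Given all
nonleaves, the leaves of the unoccupied hubs are independent Bernoulli
variables with parameter $a$. At least $n/(2L)$ hubs lie outside $U$. When
they are revealed in turn, each is unoccupied with conditional probability at
least $1/2$. Since $a(1-a)\ge n^{-1/10}/4$, the law conditioned on $U$
satisfies
\[
 |\E e^{\ii\theta K}|\le\Bigl(\frac{1+g}2\Bigr)^{n/(2L)}
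 \le e^{-\beta\theta^2},\qquad \beta=\frac{n^{9/10}}{80L}.
\]
Its variance is at least $2\beta$. Thus Lemma~\ref{lem:fourier} applies with
$M=n^{13/30+o(1)}$, because $26/30<9/10$. Every conditional second difference
is positive, and hence so is their average.

\emph{Case 3: $t>n^{1/10}$ and $\tau(x)\ge L^3$, where $x=1/t$.}
Condition on the event that no hub is occupied. By~\eqref{eq:product}, it has
probability at least $1-n^{-4}$, so the mean changes by $O(n^{-3})$. Now $K$
is the sum of the independent variables $X_B=|S\cap B|\le L$. The two largest
values of $X_B$ have probabilities $p_0=1/Z_B(x)$ and $p_1=w_1(B)x/Z_B(x)$,
and $|\E e^{\ii\theta X_B}|^2\le1-2p_0p_1(1-\cos\theta)$. Hence
Lemma~\ref{lem:fourier} applies with $M=L$ and $\beta=\tau(x)/5$. It gives
$\nabla_k(K)\ge(1-n^{-4})n^{-3}/3-n^{-4}>0$.
\end{proof}

\section{Transfer from blocks to the terminal coefficients}\label{sec:terminal}
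\subsection{A moment identity}
Let $r=j+1\ge2$. Let $H(y)=\sum_kh_ky^k$ have nonnegative coefficients,
$h_0=1$, and degree at most $r$. Put $c_l=[y^l]\,e^yH(y)$. Let $\mu$ and $v$
be the mean and variance of the probability law
\[
 \nu(k)=\frac{h_k}{(r-k)!\,c_r}.
\]
The ratios $c_{r-1}/c_r$ and $c_{r-2}/c_r$ are the $\nu$-averages of $r-k$ and
$(r-k)(r-k-1)$. Both are therefore at most $r^2$, and
\begin{equation}\label{eq:identity}
 c_j^2-c_{j-1}c_{j+1}=c_r^2\,(r-\mu-v).
\end{equation}

\begin{lemma}[A variance bound for products]\label{lem:variance}
If $H$ is a product of polynomials of degrees $d_1,\ldots,d_q\ge1$ with
positive coefficients, then $\mu+v\le\sum_i(d_i+1)^2/4$.
\end{lemma}
\begin{proof}
We use the following comparison; see~\cite{Yu} or
\cite[Lemma~4.1]{LevitVar}. If two positive laws $\nu$ and $p$ on
$\{0,\ldots,D\}$ have equal means and $\nu/p$ is log-concave, then the
variance of $\nu$ is at most that of $p$.

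Choose $y>0$ so that $p(k)=h_ky^k/H(y)$ has mean $\mu$. The ratio $\nu/p$ is
proportional to $y^{-k}/(r-k)!$, which is log-concave. The law $p$ is that of
a sum of independent variables with values in $[0,d_i]$. If their means are
$\mu_i$, their variances are at most $\mu_i(d_i-\mu_i)$. Hence
$\mu+v\le\sum_i\mu_i(d_i+1-\mu_i)\le\sum_i(d_i+1)^2/4$.
\end{proof}

\subsection{The blocks needed for a break}
Fix $0<\eta<1-1/\kappa$ and put $N=n^{1-\eta}$. The \emph{rank} $\rk B$ of a
block is the largest $d\ge0$ with $w_d(B)\ge N^d$. A block is \emph{heavy} if
$w_d(B)\ge N^{\max\{d,2\}/2}$ for some $d\ge1$. Every block of positive rank
is heavy, and no one-vertex block is heavy.

\begin{proposition}[A necessary condition for a weak break]\label{prop:terminal}
Fix $r_0$. Let $T$ be a tame tree of sufficiently large order $n$ with at most
$r_0$ heavy blocks, each of rank at most $r_0$. Let $d_1,\ldots,d_q$ be the
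positive ranks of its blocks. If $T$ has a weak break at offset $j$, then
\begin{equation}\label{eq:necessary}
 d_i\ge2\text{ for some }i,\qquad\text{and}\qquad
 \sum_{i=1}^q(d_i+1)^2\ge4(j+1).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: truncation.}
Let $G_B$ be $Z_B$ truncated after degree $\max\{1,\rk B\}$, and put
$G(x)=\prod_BG_B(x)=\sum_lg_lx^l$. For $0<x\le L^6/n$,
\begin{equation}\label{eq:tails}
 \sum_B\sum_{d>\max\{1,\rk B\}}d\,w_d(B)x^d
 \le n\sum_{d\ge2}d(\sqrt N x)^d+r_0\sum_{d\ge2}d(Nx)^d\le n^{-\eta+o(1)} .
\end{equation}
Put $\delta=n^{-\eta/2}$. By~\eqref{eq:product} and~\eqref{eq:tails},
$Z_T(x)\le(1+\delta)G(x)$. Since $G$ is coefficientwise at most $Z_T$,
\begin{equation}\label{eq:approx}
 0\le\bigl(w_l(T)-g_l\bigr)x^l\le\delta\,G(x)
 \qquad(l\ge0,\ 0<x\le L^6/n).
\end{equation}

\emph{Step 2: the offset is small.}
Choose $x$ with $\E_{1/x}K=\alpha(T)-j$. Proposition~\ref{prop:bulk} gives
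$x<n^{-1/10}$ and $\tau(x)<L^3$. The one-vertex blocks give
$\tau(x)\ge nx/(4L)$, so $x\le4L^4/n$. Every block of rank zero then has
$Z_B(x)\le2$. Conditioning on the absence of hubs and using~\eqref{eq:tails},
we obtain
\[
 j=\sum_B\frac{xZ_B'(x)}{Z_B(x)}+o(1)\le4\tau(x)+r_0L+o(1).
\]
Thus $r=j+1\le L^4$.

\emph{Step 3: some rank is at least two.}
Otherwise $G$ is a product of linear factors, at least $n/L$ of which equal
$1+x$. Choose a new $x$ so that the law $p_l=g_lx^l/G(x)$ has mean $j$. Then
$(n/L)\,x/(1+x)\le j$, so $x\le L^6/n$. This is the law of a sum of
independent Bernoulli variables. By Darroch's theorem~\cite{Darroch}, an
integer mean of such a sum is a mode. Markov's inequality gives
$\sum_{l<2j}p_l\ge1/2$, and hence $p_j\ge1/(4j)$. Newton's inequalities give
$p_j^2\ge(1+1/j)p_{j-1}p_{j+1}$, so
\[
 p_j^2-p_{j-1}p_{j+1}\ge\frac{p_j^2}{j+1}\ge\frac1{16L^{12}}>3\delta .
\]
By~\eqref{eq:approx}, $w_l(T)x^l/G(x)$ lies in $[p_l,p_l+\delta]$. There is
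therefore no weak break at offset $j$, a contradiction.

\emph{Step 4: the ranks bound the offset.}
Suppose that $\sum_i(d_i+1)^2\le4r-1$. Then $D=\sum_id_i$ satisfies $D<r$ and
$D\le r_0^2$. Put
\[
 W=\sum_{\rk B=0}w_1(B)\ge\frac nL,\qquad H(y)=\prod_{\rk B>0}G_B(y/W),
\]
and define $c_l$ from $H$ as above. Each summand of $W$ is below $N$. For
$l\le L^4$, the $l$th elementary symmetric function of these summands lies
between $(W-lN)^l/l!$ and $W^l/l!$. Consequently
\begin{equation}\label{eq:poisson}
 g_lW^{-l}=(1+O(\delta))\,c_l\qquad(l\le L^4).
\end{equation}
Also $G(r/W)\le e^rH(r)$, whereas Stirling's formula gives
\[
 c_rr^r=\sum_kh_kr^k\frac{r^{r-k}}{(r-k)!}\ge H(r)\frac{r^{r-D}}{r!}
 \ge\frac{e^rH(r)}{3r^{D+1}}.
\]
Apply~\eqref{eq:approx} at $x=r/W$ and combine it with~\eqref{eq:poisson}.
For $l\in\{j-1,j,j+1\}$ this yields
\[
 w_l(T)W^{-l}=c_l+O(\delta r^{D+3}c_r).
\]
Since $\delta r^{D+5}=o(1)$, identity~\eqref{eq:identity} and
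Lemma~\ref{lem:variance} give
\[
 \frac{w_j(T)^2-w_{j-1}(T)w_{j+1}(T)}{W^{2j}c_r^2}
 =r-\mu-v+o(1)\ge\frac14-o(1).
\]
This again contradicts the weak break.
\end{proof}

\subsection{The upper bounds}
Let $\gamma_j$ be the minimum of $\sum_i(\kappa d_i-1)$ over all finite lists
of positive integers satisfying~\eqref{eq:necessary}.

\begin{proposition}[Breaks are rare]\label{prop:upper}
For fixed $j\ge1$, the probability that $T_n$ has a weak break at some offset
at least $j$ is at most $n^{-\gamma_j+o(1)}$. Moreover,
\[
 \gamma_1=2\kappa-1,\qquad\gamma_2=3\kappa-2,\qquad
 \gamma_j\ge2\kappa\sqrt j-2\kappa-\frac{\kappa^2}{\kappa-1}.
\]
\end{proposition}
\begin{proof}
Choose $s<\kappa$ with $s'=(1-\eta)s>1$. We apply Markov's inequality to
Proposition~\ref{prop:moments}. For fixed $r_0$, the probability that $T_n$ is
tame and has at least $r_0$ heavy blocks is at most
\begin{equation}\label{eq:heavy}
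 \Bigl(\sum_{d\ge1}nL^{Cd}n^{-s'\max\{d,2\}/2}\Bigr)^{r_0}
 =n^{(1-s')r_0+o(1)} .
\end{equation}
The probability that it is tame and has a block of rank above $r_0$ is at most
$n^{1-s'r_0+o(1)}$. Choose $r_0$ so large that both bounds are
$o(n^{-\gamma_j})$. By Lemma~\ref{lem:tame}, trees that are not tame are also
negligible.

For the remaining trees, Proposition~\ref{prop:terminal} leaves boundedly many
possible lists of ranks, each satisfying~\eqref{eq:necessary}. A given list
occurs with probability at most $n^{-\sum_i(s'd_i-1)+o(1)}$. Since
$s'd-1\ge\frac{s'-1}{\kappa-1}(\kappa d-1)$ for $d\ge1$, and $s'$ can be taken
arbitrarily close to $\kappa$, the probability bound follows.

The minimizing lists for $j=1$ and $j=2$ are $(2)$ and $(2,1)$. In general,
put $u=\sum_i(d_i-1)$. Then~\eqref{eq:necessary} gives $j+1\le u^2/4+u+q$, so
$\sqrt j\le u/2+1+\sqrt q$. Hence
\[
 \sum_i(\kappa d_i-1)=\kappa u+(\kappa-1)q
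 \ge2\kappa\sqrt j-2\kappa-2\kappa\sqrt q+(\kappa-1)q .
\]
Minimizing over $q$ completes the proof.
\end{proof}

\section{A polynomial proportion of counterexamples}\label{sec:lower}
A \emph{limb} of a tree is one side of an edge, rooted at its end of that
edge. We create a break by attaching a limb of logarithmic order to a typical
tree.

\begin{proposition}[Breaks are polynomially frequent]\label{prop:lower}
Fix $j\ge1$ and put $d=\lfloor2\sqrt{j+1}\rfloor$. Then $T_n$ has a break at
offset $j$ with probability at least $n^{1-\kappa d-o(1)}$.
\end{proposition}
\begin{proof}
Put $r=j+1$, so that $2\le d\le r$ and $(d+1)^2>4r$. Let
\[
 b=\frac{d+1}{d-1}\cdot\frac{(r-d)!}{r!},\qquad H(y)=1+by^d .
\]
The law $\nu$ in~\eqref{eq:identity} has mass $(d+1)/(2d)$ at $d$ and its
remaining mass at $0$. Thus $\mu+v=(d+1)^2/4>r$, and the coefficients of
$e^y(1+by^d)$ satisfy $c_j^2<c_{j-1}c_{j+1}$. We construct many trees whose
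rescaled coefficients approach these.

\emph{Limbs.}
Given forced trees $P_0,\ldots,P_d$, join their roots to a new vertex $u$.
Join $u$ to a new root $h$, and attach $r+2$ leaves to $h$. Call the resulting
rooted tree $\Lambda$. Form $T$ by joining $h$ to any vertex of another tree
$T'$. An independent set containing $h$ has size at most $\alpha(T)-r-1$.
Conditioning on $u$ therefore gives, modulo $x^{r+1}$,
\begin{equation}\label{eq:limb}
 Z_T(x)\equiv Z_{T'}(x)(1+x)^{r+2}
 \Bigl(\prod_{i=0}^dZ_{P_i}(x)+x^d\prod_{i=0}^d\xi(P_i)Z_{P_i-o}(x)\Bigr).
\end{equation}
Fix $0<\varepsilon<1/(6d(d+1))$. Let $\mathcal S$ be the family given by
Lemma~\ref{lem:supply} for $z=n^{d(1-5\varepsilon)/(d+1)}$, and let $f_0$ be
the order of its members. Put
\[
 M=\lceil3d\varepsilon\log_2n\rceil,\qquad f=(d+1)f_0+8M+r+4=O(\log n).
\]
Let $\mathcal F$ consist of all trees $\Lambda$ as above that have order $f$
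and satisfy $\prod_i\xi(P_i)\ge n^{3/2}$. Since
$\omega(\Lambda)\le\prod_i\omega(P_i)$ and $\E_\omega\xi<\infty$, Markov's
inequality gives $\omega(\mathcal F)=O(n^{-3/2})$.

\emph{Hosts.}
Call a tree $T'$ of order $n-f$ a \emph{host} if it is tame, has no heavy
block, has no limb in $\mathcal F$, and satisfies
$W:=\sum_Bw_1(B)\le nL^{C}$. Here $C$ is a large constant, and tameness and
heaviness refer to the order $n-f$. The tree $T_{n-f}$ is a host with
probability $1-o(1)$. Indeed, the first two conditions follow from
Lemma~\ref{lem:tame} and~\eqref{eq:heavy} with $r_0=1$. For the third,
Lemma~\ref{lem:dissect} with $q=2$ and $J=1$ bounds the failure probability
among tame trees by $O(nL^6\omega(\mathcal F))=o(1)$. The fourth follows from
Proposition~\ref{prop:moments} for the first moment of $w_1$, since the
one-vertex blocks contribute at most $n$.

Every host has $W=n^{1+o(1)}$. The estimates~\eqref{eq:approx}
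and~\eqref{eq:poisson} did not use the presence of a break. For a host, which
has no block of positive rank, they give
\begin{equation}\label{eq:host}
 w_l(T')W^{-l}=\frac1{l!}+o(1)\qquad(0\le l\le r).
\end{equation}

\emph{Matching the limb to the host.}
Fix a host and any $P_0,\ldots,P_d\in\mathcal S$. The product of their
$\xi$-values lies between $n^{d(1-5\varepsilon)}$ and $n^{d(1-4\varepsilon)}$,
so
\[
 n^{d\varepsilon-o(1)}\le Y:=\frac{bW^d}{2^M\prod_i\xi(P_i)}
 \le n^{2d\varepsilon+o(1)} .
\]
As $\log_2(5/2)$ is irrational and $Y\to\infty$, there are integers
$a,a'\ge0$ with $2^a(5/2)^{a'}=(1+o(1))Y$. They satisfy $a+a'\le M$.

There are forced trees on five vertices with $\xi=1,3,4$: the star rooted at a
leaf, the path rooted at an end, and the path rooted at its centre. Starting
from $P_0$, apply $*$ successively with $M-a-a'$ copies of the first, $a$
copies of the second, and $a'$ copies of the third. This adds exactly $8M$
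vertices. By~\eqref{eq:star}, it multiplies $\xi$ by
\[
 2^{M-a-a'}4^a5^{a'}\bigl(1+O(M/z)\bigr)=(1+o(1))\,2^MY .
\]
Replace $P_0$ by this tree. Now $\prod_i\xi(P_i)=(b+o(1))W^d$, and the limb
$\Lambda$ belongs to $\mathcal F$. Each $\xi(P_i)$ is at most
$n^{d/(d+1)+6d\varepsilon}$, and this exponent is below one. Hence
Lemma~\ref{lem:supply} and~\eqref{eq:zeta} give $\zeta_{1/W}(P_i)=1+o(1)$ for
every $i$. By~\eqref{eq:limb} and~\eqref{eq:host}, the coefficients of
$Z_T(y/W)$ through degree $r$ tend to those of $e^y(1+by^d)$, uniformly in all
our choices. So $T$ has a break at offset $j$.

\emph{Counting.}
The limb determines the original trees $P_0,\ldots,P_d$ up to order, because
the $M$ operations can be undone in the largest branch at $u$.
By~\eqref{eq:star}, the limbs obtained for one host have total weight at least
\[
 e^{-O(M)}\,\omega(\mathcal S)^{d+1}\ge n^{-\kappa d-O(\varepsilon)},
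\]
with implicit constants independent of $\varepsilon$.

Distinct limbs of order $f<n/2$ are disjoint. A second limb of $T$ in
$\mathcal F$ would therefore be a limb of the host, which is excluded. So $T$
determines $\Lambda$, the host, and the orbit of the attachment vertex.
Summing $\omega(T)$ over these orbits gives $(n-f)\,\omega(T')\omega(\Lambda)$
in the labelled model. By (T3), it gives at least
$(n-f)L^{-1}\omega(T')\omega(\Lambda)$ in the unlabelled model. The
constructed trees thus have probability at least
\[
 (1-o(1))\frac{\Omega_{n-f}}{\Omega_n}\cdot\frac{n-f}L\,
 n^{-\kappa d-O(\varepsilon)}\ge n^{1-\kappa d-O(\varepsilon)} .
\]
Since $\varepsilon$ is arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:almost}--\ref{thm:position}]
Lemma~\ref{lem:kappa} gives $1<\kappa\le2$. By Proposition~\ref{prop:upper}, a
weak break has probability at most $n^{1-2\kappa+o(1)}=o(1/n)$. This proves
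Theorem~\ref{thm:almost}. Proposition~\ref{prop:lower} with $j=1$ and $d=2$
gives the matching lower bound in Theorem~\ref{thm:rate}.

A break at an offset other than $1$ has probability at most
$n^{2-3\kappa+o(1)}$. Dividing by $n^{1-2\kappa+o(1)}$ proves the first
assertion of Theorem~\ref{thm:position}. The second follows from the lower
bound on $\gamma_j$ and from
$\kappa\lfloor2\sqrt{j+1}\rfloor\le2\kappa\sqrt j+2$.
\end{proof}

\section{Further questions}
We do not know the value of $\kappa$ in either model. In the labelled model,
\eqref{eq:xi} says that $\xi$, conditioned on a forced root, is distributed as
$\prod_{i=1}^{X}(1+\xi_i/\xi_i')$. Here the $\xi_i$ and $\xi_i'$ are
independent copies, and $X$ is an independent Poisson variable of mean $p^2$,
where $pe^p=1$. Does the tail exponent of this equation have a closed form?

For $j\ge2$, our upper and lower exponents differ by a bounded amount. The
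exact exponent would require, among other things, an analysis of equality
in~\eqref{eq:necessary}.

Finally, \cite{LevitVar} proves that $((\alpha-k)!\,i_k)_k$ is log-concave for
well-covered forests. We do not know whether this stronger property holds for
almost all trees.

\end{document}
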